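\documentclass[reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\oS}{\overline{S}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\BS}{BS}
\DeclareMathOperator{\side}{side}

\begin{document}

\title{A subshift with a Baumslag--Solitar group of automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For each integer $n\ge2$, we construct a one-dimensional subshift with two automorphisms $a$ and $b$ such that $a$ has infinite order and $bab^{-1}=a^n$. The automorphism $a$ is a counter in base $n$, and one step of $b$ gives this counter a new least significant digit.

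Thus the Baumslag--Solitar group $\BS(1,n)$ embeds in the automorphism group of a subshift. This answers a question of Cyr, Franks, Kra, and Petite.
\end{abstract}

\maketitle

\section{Introduction}

Cyr, Franks, Kra, and Petite showed in \cite{CFKP} that, for $n\ge 2$, the group
\[
\BS(1,n)=\langle a,b\mid bab^{-1}=a^n\rangle
\]
does not embed in the automorphism group of a subshift of zero entropy. They left open what happens in positive entropy. Callard and Salo record in \cite[Section~1.1]{CS} that it is unknown whether $\BS(1,2)$ embeds in the automorphism group of any subshift. We settle this question.

\begin{theorem}\label{T:main}
For every $n\ge2$, there are a finite alphabet $\mathcal A$ and a subshift $X\subseteq\mathcal A^\Z$ such that $\BS(1,n)$ embeds in $\Aut(X)$.
\end{theorem}

The group $\BS(1,-n)$ contains $\BS(1,n^2)$ with index two, so it embeds in $\BS(1,n^2)\wr\Z/2\Z$. Since $\Aut(X)\wr\Z/2\Z$ embeds in $\Aut(X\times X)$, the negative parameters follow.

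\begin{corollary}
For every $n\ge2$, the group $\BS(1,-n)$ embeds in the automorphism group of a one-dimensional subshift.
\end{corollary}

\subsection*{The principle of the construction}

Our construction has a parallel in Gillibert's proof that the order problem for automaton groups is undecidable \cite{G}. There, data are stored in a word of states of a Mealy automaton, this word acts as a binary counter, and one step of a cellular automaton amounts to squaring the counter. The relation $bab^{-1}=a^2$ asks for such a correspondence, with the additional requirement that the counter and the step both be reversible cellular automata. The two constructions share the use of a counter, the identification of a step with a power, and the storage in words of states. No statement of \cite{G} is used.

Think of a number written in base $n$. The map $a$ adds one, and $b$ moves the radix point. Carries are not local, so we spread the integer part over two stacks, on either side of a head, in such a way that the digit to be changed is always close to the head. The head then wanders arbitrarily far. Yet $b$ must find the first fractional digit next to it, wherever it is. The fractional digits form a third stack, and a line has room for only two.

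We therefore let the fractional digits flow toward the head through the two stacks, each of which is a word of states of Mealy automata. Digits that arrive too early on the side that is not growing are inserted into the stream of the other side. Three things have to be arranged. The insertions must be reversible by a local rule (Section~\ref{S:words}). A carry must have no effect on anything that has already been buried (Section~\ref{S:machine}). Finally, the head must leave enough information to be run backward, and that information must also be insensitive to carries (Section~\ref{S:tables}). Section~\ref{S:group} assembles the subshift.

\subsection*{Earlier work}

The subgroups of automorphism groups of shifts of finite type were studied by Boyle, Lind, and Rudolph \cite{BLR} and by Kim and Roush \cite{KR}. In $\BS(1,n)$, the element $a$ is both distorted and divisible by all powers of $n$, and phenomena of these two kinds have been found separately. Salo \cite{S} described a Toeplitz subshift whose automorphism group is a non-finitely generated subgroup of $\mathbb Q$. Hochman \cite{H} and Guillon and Salo \cite{GS} gave automorphisms of infinite order whose powers have sublinear radius. The closest result is that of Callard and Salo \cite{CS}, who found an automorphism of a full shift whose $k$th power has word length $O(\log^4k)$ in a finitely generated subgroup. The last two papers rely on the SMART machine of Cassaigne, Ollinger, and Torres-Avil\'es \cite{COT}.

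Several of our tools have classical ancestors. Counters that keep their low digits near a moving head appear in \cite{SV,COT}, and our two stacks are akin to the embeddings of hyperbolic spaces in products of trees \cite{BDS}. Moving data gradually between stacks is the usual way to simulate a queue in real time \cite{FMR,HM}. Our chains of cells are partitioned cellular automata in the sense of \cite{MH}, and keeping a history in order to gain reversibility is Bennett's idea \cite{B}.

\subsection*{What is left open}

Our subshift is defined as an orbit closure, and we do not claim that it is sofic. We do not decide whether $\BS(1,n)$ embeds in the automorphism group of a full shift.

\section{Basic notions and notation}\label{S:basic}

A \emph{subshift} is a closed shift-invariant subset $X$ of $\mathcal A^\Z$, where $\mathcal A$ is finite. The group $\Aut(X)$ consists of the homeomorphisms of $X$ that commute with the shift.

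Fix $n\ge2$. A \emph{digit} is an element of $\Z/n\Z=\{0,\dots,n-1\}$. Let $\Omega$ be the set of pairs $(x,t)$, where $t\in\Z$ and $x=(x_s)_{s\in\Z}$ is a sequence of digits that is constant for $s\ll0$. We call $s$ the \emph{index} of $x_s$, and $t$ the \emph{time}. The map $a$ adds $1$ at index $t$, with carries going toward smaller indices. If $x_s=n-1$ for all $s\le t$, then all these digits become $0$. Put $b(x,t)=(x,t+1)$. These are permutations of $\Omega$, and $ba=a^nb$.

Given $\Phi\colon\Omega\to\mathcal A^\Z$, call a map $f\colon\Omega\to\Omega$ \emph{local} if there are $r$ and $F$ such that $\Phi(f\omega)_i=F(\Phi(\omega)_{i-r},\dots,\Phi(\omega)_{i+r})$ for all $\omega$ and $i$.

\begin{lemma}\label{L:criterion}
Suppose that $a^{\pm1}$ and $b^{\pm1}$ are local, and that $\Phi(x,t)$ determines $x_t$. Let $X$ be the smallest subshift containing $\Phi(\Omega)$. Then $\BS(1,n)$ embeds in $\Aut(X)$.
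\end{lemma}

\begin{proof}
The four local rules define continuous shift-commuting maps from $X$ to $X$. Every relation that holds on $\Omega$ holds on the shifts of $\Phi(\Omega)$, hence on $X$. This gives a homomorphism $\BS(1,n)\to\Aut(X)$.

In $\BS(1,n)=\Z[1/n]\rtimes\Z$, the subgroup $\Z[1/n]$ is its own centralizer. So a nontrivial kernel would meet $\Z[1/n]$ nontrivially, and would contain $a^k$ for some $k\ge1$. Write $a^k(x,t)=(x',t)$. Then $\Phi(x,t)=\Phi(x',t)$. Applying $b^{\pm1}$ gives $\Phi(x,s)=\Phi(x',s)$ for all $s$. Hence $x=x'$, which is false.
\end{proof}

We use the modular Gray code $g_s=x_s-x_{s-1}$, which vanishes for $s\ll0$. Let $\beta(t)$ be the largest $s\le t$ with $g_s\ne0$, if there is one.

\begin{lemma}\label{L:gray}
Suppose that $x_t=n-1$. If $\beta(t)$ exists, then $a$ adds $1$ to $g_{\beta(t)-1}$ and changes no other $g_s$ with $s\le t$. Otherwise it changes no $g_s$ with $s\le t$.
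\end{lemma}

\begin{proof}
If $\beta=\beta(t)$ exists, then $x_\beta=\dots=x_t=n-1\ne x_{\beta-1}$. So $a$ adds $1$ modulo $n$ to exactly the digits $x_{\beta-1},\dots,x_t$. Otherwise it adds $1$ to every $x_s$ with $s\le t$.
\end{proof}

We shall work with infinite words over a finite alphabet $\Sigma$ with several \emph{tracks}. At each position, one track holds a digit or nothing, and every other track holds a mark or nothing. The \emph{shape} of an object that stores digits is what remains when their values are forgotten. The places that they occupy are part of the shape.

\begin{definition}
A \emph{filter} is a partial Mealy automaton $\theta\colon Q\times\Sigma\to\Sigma\times Q$, whose finitely many states may store digits, such that
\begin{enumerate}
\item $\theta$ induces an injective partial map on shapes;
\item $\theta$ moves digits by a bijection of places that depends only on shapes.
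\end{enumerate}
We write $\theta_q(v)$ for its output on the word $v$ from the state $q$.

An operation $f$ on a set of infinite words has \emph{lag} $k$ if there is a filter $\theta$ such that, whenever $uv$ is in the set and $|u|\ge k$, we have
\[
f(uv)=u'\,\theta_q(v),\qquad |u'|=|u|-k,
\]
where $u'$ and $q$ are obtained from $u$ by inspecting its shape and moving its digits. The operation may also be given one more digit, to be inserted.
\end{definition}

Filters in series form a filter, so lags add under composition. Replacing a bounded prefix of each track by another word has bounded lag: the filter is a delay line on each track. The lag is at most the length of the longest prefix removed, however long the inserted words are.

We also need to modify a word far from its beginning. A \emph{pattern} of radius $r$ is a condition on the shapes of the letters within distance $r$ of a position.

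\begin{definition}\label{D:edit}
An \emph{edit} of radius $r$ is given by patterns $Y$ and $Z$, where $Y$ occurs at most once in each word considered. If $Y$ is not specified, it is the beginning of the word. The \emph{cut} is the first occurrence of $Z$ at or after $Y$. If there is no cut, the word is unchanged. Otherwise, on each track, a factor within distance $r$ of the cut is replaced by another word, according to the shapes near the cut. No digit is erased or copied. A position of the new word, within distance $2r$ of the end of each replacement, is called the \emph{scar}.

The edit is \emph{retraceable} if some pattern $Z'$ occurs at the scar, and one of the following holds in the new word.
\begin{enumerate}
\item $Z'$ does not occur after the scar.
\item Some pattern $Y'$ occurs exactly once at or after the scar, and $Z'$ does not occur after the scar up to and including that position.
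\end{enumerate}
The patterns $Z'$ and $Y'$ may depend on the shapes near the cut.
\end{definition}

\begin{lemma}\label{L:edit}
A retraceable edit of radius $r$ has lag $10r$.
\end{lemma}

\begin{proof}
The filter keeps one queue for each track, initially of length $10r$, with a current position in the middle. It also keeps a phase in $\{0,1,2,3\}$. On reading a letter, it appends the letter to the queues, advances the current position, performs the three tests below in order, and outputs the first letter of the queues.
\begin{itemize}
\item In phase $0$, if $Y$ occurs at the current position, go to phase $1$.
\item In phase $1$, if $Z$ occurs there, memorize the nearby shapes, make the replacement, take the scar as current position, and go to phase $2$.
\item In phase $2$, if $Y'$ is specified and occurs there, go to phase $3$.
\end{itemize}
If $Y$ is not specified, we start in phase $1$. The first $5r$ positions are processed when the initial state is computed. After a replacement, the queues still extend at least $r$ positions on both sides of the current one.

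Restrict the filter to the transitions that occur. Given the new state and the output letter, put the letter back and undo the tests in reverse order. The third test has just succeeded if, and only if, the phase is $3$ and $Y'$ occurs at the current position. Once it is undone, the second has just succeeded if, and only if, the phase is $2$ and $Z'$ occurs there; the memorized shapes then undo the replacement. Once that is undone, the first has just succeeded if, and only if, the phase is $1$ and $Y$ occurs there. The input letter is now at the end of the queues. This procedure inspects only shapes.
\end{proof}

\section{Inserting digits reversibly}\label{S:words}

In this section, we represent a changing set of digits by a word, so that each insertion is carried out by a filter.

Consider a set $D\subseteq\Z$ that evolves in steps numbered by $t\in\Z$, and satisfies $D\subseteq[t,\infty)$ during step $t$. It undergoes two operations.
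\begin{itemize}
\item A \emph{removal} deletes the least element of $D$, if there is one.
\item An \emph{addition} adjoins the least element $d$ of $[t,\infty)\setminus D$.
\end{itemize}
We assume that there are at most four additions in each step. We also assume that, for $t\ll0$, there is no addition and $D$ is empty or a half-line.

A \emph{hole} of $D$ is an element $d\in D$ with $d+1\notin D$. In an addition, either $d=t$, or $d-1$ is the least hole. The \emph{kind} of the addition says whether $d=t$ and whether $d+1\in D$.

Let $M\ge168$ be an integer, to be fixed later. The word $W$ representing $D$ has one \emph{block} of $M$ letters for each $d\in D$, in increasing order. If $D$ is finite, these are followed by blank blocks. The first letter of the block of $d$ holds $x_d$, and its last letter carries a \emph{hole mark} if $d$ is a hole. The remaining tracks carry marks called \emph{anchors}, \emph{tokens}, \emph{traces}, \emph{echoes}, \emph{slow marks}, \emph{fast marks}, and \emph{cursors} $0$, $1$, $2$. They are empty for $t\ll0$.

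A filter easily finds the first hole mark. The additional marks let it find the place again when it runs backward. An echo singles out an anchor, and the anchor singles out the last token before it. Anchors that are too close together are merged.

\begin{definition}\label{D:operations}
A removal deletes the first block of $W$. If this block contains a token but no anchor, the token is moved to the new first position.

The addition of $d$ consists of the following stages.
\begin{enumerate}
\item[(a)] Shift the echo track by one position toward the beginning. Shift the slow track by $20$ positions, and the fast track by $21$, away from the beginning.
\item[(b)] If $d=t$, put the block of $d$ in front, with a hole mark, an anchor, and cursor~$0$ at its last position. If $d>t$, put cursor~$0$ on the first hole mark and change the first token into a trace. Then insert the block of $d$ after the cursor, and move the cursor, the hole mark, and the anchor under them, if any, to the last position of the new block.
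\item[(c)] Suppose that cursor~$0$ is on an anchor and that there is a later anchor. Put cursor~$2$ on the next anchor, and let $p$ be the position of the next token. If $p-400$ is after cursor~$0$, move the token to $p-400$ and erase the traces in $[p-400,p]$. Otherwise erase this token, the anchor under cursor~$0$, and the traces between them.
\item[(d)] Suppose that cursor~$0$ is still on an anchor. Insert $400$ empty entries in the echo track just after it. Then, if cursor~$2$ is at a position $w$, delete the entries $w,\dots,w+399$ of the echo track.
\item[(e)] If $d+1\in D$, erase the hole mark under cursor~$0$. If, in addition, there is an anchor there, replace the anchor and cursor~$0$ by a slow mark and a fast mark. We call these two marks a \emph{pair}.
\item[(f)] If cursor~$0$ is still present, put cursor~$1$ on the first anchor and change cursor~$0$ into a token.
\item[(g)] Change cursor~$1$, and then cursor~$2$, into an echo.
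\end{enumerate}
\end{definition}

The \emph{age} of an anchor is the number of times stage (b) has placed it, including its creation. An anchor of age $\nu$ created in step $t_0$ lies in the block of $t_0+\nu-1$. Since $D\subseteq[t,\infty)$, it can exist in step $t$ only if $t\le t_0+\nu-1$. So the number $N$ of additions made after its creation satisfies
\begin{equation}\label{E:age}
N\le4\nu .
\end{equation}

\begin{lemma}\label{L:invariants}
Between operations there is no cursor. Moreover, if the anchors are at positions $w_1<\dots<w_k$, and $w_0=-1$, then the following statements hold.
\begin{enumerate}
\item Every anchor is on a hole mark, and the last hole mark carries an anchor.
\item There are $k$ tokens, at positions $p_i$ with $w_{i-1}<p_i\le w_i$. There is no hole mark in $(w_{i-1},p_i)$ and no trace in $[p_i,w_i]$.
\item If $i<k$ and the $i$th anchor has age $\nu$, then the first hole mark after $w_i$ is at least $400\nu$ positions after $p_{i+1}$.
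\item If an anchor has age $\nu$, and $N$ is as in \eqref{E:age}, then every echo after it is at distance at least $400\nu-N$.
\end{enumerate}
In addition, no echo is on an anchor at the beginning of stage \textup{(g)}.
\end{lemma}

\begin{proof}
We argue by induction on the operations. A removal preserves (1)--(4), since anchors lie at the ends of blocks.

Consider an addition. From the end of (b) until (f), cursor~$0$ plays the role of the first token, and the trace created in (b) lies before it. Stage (c) either moves the second token and clears the traces that it passes, or joins the first two intervals and clears the traces between them. Stage (e) erases the first hole mark, together with its anchor and the first token if it has an anchor. This gives (1) and (2).

While an anchor exists, the next hole mark is not modified, and no block is inserted between them. The next token starts at or before that hole mark. It moves back by $400$ positions each time the age increases, creation included, and it does not move otherwise. This gives (3).

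For (4), stage (a) lowers all distances by one, and $N$ increases by one. Suppose that the age of an anchor has just increased to $\nu$ and that the anchor survives (c). Stage (d) moves the echoes after it $400$ positions further, with two exceptions: those that would reach or pass the next anchor are deleted, and those beyond the next anchor stay in place. By (3), the latter are at distance more than $400\nu$. Stage (d) does not affect the echoes after any other anchor. Stage (g) creates echoes only on anchors, so these too satisfy (4), by (3).

Finally, $400\nu-N\ge2$ by \eqref{E:age}. So no echo is on an anchor after (a), and none is there after any of the stages (b)--(f).
\end{proof}

Next we check that a pair can be recognized at the moment of its creation.

\begin{lemma}\label{L:pairs}
A slow mark and a fast mark share a position only if they form a pair and no later addition has begun.
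\end{lemma}

\begin{proof}
Give the $j$th position of the block of $d$ the \emph{address} $Md+j$, where $0\le j<M$. Consider a pair $P$ created in step $t$, at the end of the block of $d$, from an anchor of age $\nu$. Then $t\ge d-\nu+1$ and $d+1\in D$. By Lemma~\ref{L:invariants}(3) and stage (c), the next hole mark, if any, is more than $400\nu$ positions further.

We claim that both marks of $P$ disappear before $16\nu+1$ further additions have been made. For $N\le16\nu+1$ we have $21N<400\nu$. So, during $N$ further additions, the marks move through blocks with consecutive indices, and stay in blocks of index at most $d+1+21N/M\le d+1+N/8$. The $N$th further addition occurs in a step $t'\ge t+N/4-1$. If a mark is still present then, we get
\[
d-\nu+N/4\le t'\le d+1+N/8,
\]
whence $N\le8(\nu+1)\le16\nu$. This proves the claim. It also shows that the marks of a pair never reach the address that the next hole mark had when the pair was created.

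Now let $O$ be a pair created before $P$. Suppose first that $O$ is older than the anchor that produced $P$. When $P$ is created, the remaining marks of $O$ are at least $20\nu$ positions after $P$, because of stage (a). The marks of $P$ gain at most one position on them in each addition, so they never catch up.

Suppose next that $O$ is younger than this anchor. Then $O$ was created at a hole mark lying before the anchor. By the observation above, its marks stay below the address at which $P$ is created, so they stay before the marks of $P$.

Thus marks of different pairs never meet. The two marks of one pair are separated by the next addition, and remain apart.
\end{proof}

\begin{corollary}\label{C:lag}
There is a constant $\kappa$, independent of $M$, such that each of the four kinds of addition has lag at most $\kappa$.
\end{corollary}

\begin{proof}
Stage (a), and stage (b) for $d=t$, replace bounded prefixes of the tracks. Everything else is a bounded sequence of edits of radius $400$. In (c) and (d), the pattern $Y$ is ``cursor~$0$ on an anchor''. For the placement of cursor~$1$, it is ``cursor~$0$''.

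An edit that leaves a cursor at its scar is retraceable, since each cursor occurs at most once. This covers the placement of cursors, the insertion of the block, the second case of (c), both edits of (d), and (e) when there is no anchor. The other edits are retraceable with the following patterns.
\[
\begin{array}{l|l|l}
\text{edit}&Z'&Y'\\ \hline
\text{token into trace, in (b)}&\text{trace}&\text{cursor }0\\
\text{moving the token, in (c)}&\text{token}&\text{cursor }2\\
\text{creating a pair, in (e)}&\text{slow mark with fast mark}&\text{none}\\
\text{cursor $0$ into token, in (f)}&\text{token}&\text{cursor }1\\
\text{cursor into echo, in (g)}&\text{echo on an anchor}&\text{none}
\end{array}
\]
Lemma~\ref{L:invariants}(2) justifies the first, second, and fourth lines. Lemma~\ref{L:pairs} justifies the third. The fifth follows from the last assertion of Lemma~\ref{L:invariants}, because cursor~$1$ is not after cursor~$2$. Now apply Lemma~\ref{L:edit}.
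\end{proof}

From now on, we fix $M\ge\max(168,8\kappa)$.

\section{A machine that carries the digits}\label{S:machine}

We construct a machine $\cM$ which, at time $t$, stores the digits $x_s$ with $s>t$, each exactly once. Step $t$ leads from time $t-1$ to time $t$. In this section, $g_t$ is regarded as an external input to step $t$. The shape of $\cM$ at time $t$, and the place of the digit of each index, will depend only on $(g_s)_{s\le t}$.

Cut the sequence $g$ into \emph{phrases}. The first phrase is infinite and ends with the first nonzero term. Every later phrase has the form $y\,0^jz$, where $y$ is arbitrary, $j\ge0$, and $z\ne0$. The last phrase may be unfinished. Assign the phrases alternately to the \emph{sides} $R$ and $L$, beginning with $R$. Let $\side(t)$ be the side of the phrase containing $t$, and write $\oS$ for the side opposite to $S$.

A time $t$ is \emph{idle} if it begins a phrase and $g_t\ne0$. Otherwise it is \emph{busy}. The \emph{mover} at time $t$ is $\side(t)$ if $t$ is busy, and the other side if $t$ is idle. We call $t$ a \emph{transfer time} if the mover is the same at $t-2$, $t-1$, and $t$.

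The indices $s>t$ are distributed among two sets $D_L,D_R$ and two queues $Q_L,Q_R$. For $t\ll0$, they all lie in $D_R$. To \emph{flush} $Q_S$ is to move its elements, in order, into $D_S$.

\begin{definition}\label{D:step}
Let $S$ be the mover at time $t$. Step $t$ acts as follows.
\begin{enumerate}
\item Suppose that $t$ is a transfer time. Flush $Q_{\oS}$. Make two removals from $D_{\oS}$, and append the removed elements to $Q_S$. If $t$ is busy, move the first two elements of $Q_S$ into $D_S$, or all of them if there are fewer.
\item If $t$ ends a phrase, flush $Q_S$.
\item Remove the index $t$ from the set or queue that contains it.
\end{enumerate}
\end{definition}

\begin{lemma}\label{L:queues}
Between steps, at most one queue is nonempty, and it has at most two elements. The queue $Q_S$ is increasing, and its elements are smaller than those of $D_{\oS}$. Both $D_L$ and $D_R$ evolve as required in Section~\textup{\ref{S:words}}.
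\end{lemma}

\begin{proof}
Before $Q_S$ receives anything, $Q_{\oS}$ is flushed. Then $Q_S$ receives the least elements of $D_{\oS}$, and $D_{\oS}$ gains nothing until $Q_S$ has been emptied. This proves the claims about order. It follows that the first element of a nonempty $Q_S$ is the least element of $[t,\infty)\setminus D_S$, so moving it is an addition.

A busy step does not lengthen a queue. An idle step with mover $S$ follows the end of a phrase of side $S$, at which $Q_S$ was flushed. So the length of a queue between steps is at most two, and each set undergoes at most four additions in a step.
\end{proof}

Let $W_S$ be the word representing $D_S$. We now describe how it is stored.

A \emph{cell} consists of a nonempty finite word $u$, a filter $\theta$, and a state $q$. Each side has a chain of cells, which is infinite downward and has a topmost cell. Above both chains sits the \emph{head}. For each side $S$, the head also holds a word $u_S$, possibly empty, and a filter with a state.

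In one \emph{beat}, every cell hands the first letter of its word upward. The cell above, or the head, passes this letter through its filter and appends the result to its own word. We maintain the following property: if the beats went on forever, $u_S$ would grow to $W_S$.

Beats can be undone locally. Indeed, a cell deletes the last letter of its word and runs its filter backward. This yields the letter that it must return to the cell below. In particular, we have the following fact.
\begin{equation}\label{E:rewind}
\parbox{0.85\textwidth}{The shapes of consecutive cells after some beats, together with the shapes of the letters emitted by the uppermost one, determine the earlier shapes of these cells and the shapes of the letters received by the lowest one.}
\end{equation}

Step $t$ of $\cM$ has three parts.
\begin{enumerate}
\item[(i)] Make $2M$ beats on both sides.
\item[(ii)] Carry out Definition~\ref{D:step} in the head. A removal is made directly on $u_S$. An addition replaces $u_S$ by a word $u'$ and puts one more filter in series, as provided by Corollary~\ref{C:lag}.
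\item[(iii)] If $t$ is busy and $S=\side(t)$, a new topmost cell is \emph{born} on side $S$. It takes over the word, the filter, and the state that the head holds for $S$. The head is left with the empty word and the identity filter.
\end{enumerate}

For $t\ll0$, all filters are the identity. The chain of $L$ consists of \emph{blank cells}, each holding one blank letter, and $u_L$ is one blank block. The chain of $R$ has a cell born at each time $s\le t$, which holds the block of $2t-s+1$, and $u_R$ is empty. This description is preserved by (i)--(iii) as long as $g$ vanishes. So $\cM$ is defined at all times.

\begin{lemma}\label{L:finite}
Parts \textup{(ii)} and \textup{(iii)} can always be carried out, by a head with finitely many states that inspects only shapes and $g_t$. Only finitely many different cells occur.
\end{lemma}

\begin{proof}
Consider the steps after a birth on side $S$, up to and including the next one. They contain at most six additions to $D_S$: at most two before the last step, from a flush, and at most four in the last step. So only boundedly many filters are put in series.

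Each of these steps appends $2M$ letters to $u_S$. Each makes at most two removals from $W_S$, since $t\notin D_S$ after two removals in Definition~\ref{D:step}(1). The first makes at most one, since it is not a transfer time with mover $\oS$. So, from the first beats on,
\[
|u_S|\ge M-6\kappa\ge2\kappa
\]
after every operation. This suffices for all removals, additions, and births. On the other hand, all but at most four of these steps are transfer times with mover $\oS$, and remove two blocks. So $|u_S|$ is bounded. The same estimates hold for $L$ before its first birth, because of the initial blank block.

The head remembers the last two movers and the side of the current phrase. It also remembers whether this phrase is finished and whether it began with an idle time. With the digit of each $d\in Q_S$, it keeps a flag saying whether $d+1\in D_S$. This flag is the hole mark of the block removed from $W_{\oS}$, and it remains correct while $d$ is in the queue.

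Finally, the head follows the digit of least index $t$ as it is moved. When $t$ is removed from $D_S$ or $Q_S$, its hole mark or its flag tells whether $t+1\in D_S$. If not, then $t+1$ is the first element of $Q_S$ when that queue is nonempty, and the first element of $D_{\oS}$ otherwise. So the head always knows where the least index is, and it knows the kind of every addition.
\end{proof}

We now come to the property for which the phrases were designed. Suppose that $\beta=\beta(t)$ exists, and put $\lambda=\beta-1$. For a digit $e$, let $\cM^e$ be the machine run up to time $t$ with $g_\lambda$ replaced by $e$. The \emph{core} at time $t$ consists of the head and the cells born at times $\lambda$ and $\beta$. If $\beta(t)$ does not exist, the core is just the head.

\begin{lemma}\label{L:carry}
Put $B=\side(\lambda)$ and $A=\overline B$. For every $e$, the cells of the core of $\cM^e$ are the topmost one or two cells of side $B$. The cells outside the core do not depend on $e$, and neither do the indices of their digits. Hence all the cores hold the digits of the same set of indices.
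\end{lemma}

\begin{proof}
Neither $B$ nor whether $\lambda$ begins a phrase depends on $e$. We first show that the operations on $D_A$ in steps $\lambda$ and $\beta$ do not depend on $e$.

Suppose that $\lambda$ does not begin a phrase. If $e=0$, its phrase ends at $\beta$. If $e\ne0$, its phrase ends at $\lambda$, and $\beta$ is an idle time of side $A$. In both cases the mover is $B$ at $\lambda$ and at $\beta$. So the transfer times are the same, and $D_A$ undergoes the same flushes and removals.

Suppose that $\lambda$ begins a phrase. This phrase is $e\,g_\beta$, and the mover at $\lambda-1$ is $A$. So neither $\lambda$ nor $\beta$ is a transfer time with mover $B$. The time $\lambda$ may be a transfer time with mover $A$, but then it is idle, and nothing is moved into $D_A$. Thus $D_A$ only loses $\lambda$ and $\beta$, if it contains them.

In all cases, every busy time among $\lambda$ and $\beta$ has side $B$, and the mover at $\beta$ is $B$. The times $s\in(\beta,t]$ are busy, have side $A$, and end no phrase. Such an $s$ is a transfer time if, and only if, $s\ge\beta+3$. In that case, by Lemma~\ref{L:queues}, $D_A$ gains the two least elements of $[s,\infty)\setminus D_A$, or all of them if there are fewer. Then $D_A$ loses $s$, if it contains it. These operations depend only on $D_A$.

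So side $A$ undergoes the same operations and the same births, in the same steps, for all $e$. The cells of side $B$ outside the core were born before $\lambda$, and a cell is never affected by what lies above it. The last assertion follows, since each index $s>t$ is stored exactly once.
\end{proof}

\section{Running the machine backward}\label{S:tables}

The head discards information, for instance the marks in the blocks that it removes. We cannot simply log this information, because it depends on $e$ and the log would be buried. We log it for all values of $e$ at once.

The \emph{report} of step $t$ consists of $g_t$, the shape of the head at time $t-1$, and the shapes of the letters that the head receives in step $t$. It determines how the head moves digits during this step. So the report, the digit $x_t$, the head at time $t$, and the cell born at time $t$, if any, determine the head at time $t-1$ and the letters received, with their digits.

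The \emph{view} of step $t$ consists, for each side, of the shapes of the two topmost cells at time $t-1$ and the shapes of the letters that the lower one receives in step~$t$.

\begin{definition}\label{D:table}
Suppose that $\beta(t)$ exists, and keep the notation of Lemma~\ref{L:carry}. Put $e_t=g_\lambda$. The \emph{table} $T_t$ consists of the following data.
\begin{enumerate}
\item For each $e$, the shape of the core of $\cM^e$ at time $t$, and the report of step $t$ of $\cM^e$.
\item For all $e$ and $e'$, the bijection between the places of digits in the two cores that matches equal indices.
\item The \emph{rewinding function}. Let $C$ be the topmost cell of side $B$ outside the core. Take the shapes of the letters emitted by $C$ in steps $\lambda,\dots,t$. By \eqref{E:rewind}, they define a partial function. Its argument is any choice of shapes, at time $t$, for $C$ and the cell below it. Its value gives their shapes at time $\lambda-1$, and the shapes of the letters received by the lower one in steps $\lambda$ and $\beta$.
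\end{enumerate}
If $\beta(t)$ does not exist, put $e_t=0$, and let $T_t$ consist of the shape of the head and the report of step $t$.
\end{definition}

In (3), only the function is stored, and it is a partial function between fixed finite sets. So there are finitely many tables. By Lemma~\ref{L:carry}, $T_t$ does not depend on $g_\lambda$. The true report of step $t$ is the entry of $T_t$ indexed by $e_t$.

\begin{lemma}\label{L:update}
The pair $(T_s,e_s)$ is determined by $(T_{s-1},e_{s-1})$, by $g_s$, and by the view of step $s$.
\end{lemma}

\begin{proof}
Suppose that $g_s=0$. Then $e_s=e_{s-1}$. The core at time $s-1$ has at most two cells, and they are topmost. So the view gives the shapes of all letters that enter the core in step $s$. By Lemma~\ref{L:carry}, these letters are the same for every $e$. Run each core listed in $T_{s-1}$ for one step, following its digits. This gives items (1) and (2). For (3), compose the old function with the one-step function given by \eqref{E:rewind}.

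Suppose that $g_s\ne0$, so that $\lambda=s-1$. The true report of step $s-1$ gives $e_s=g_{s-1}$ and the shape of the head at time $s-2$. Consider the cell that is topmost on each side at time $s-2$. The report gives the shapes that these cells emit in step $s-1$, and the view gives the shapes that they emit in step $s$. We can therefore run steps $s-1$ and $s$ with every value $e$ in place of $g_{s-1}$. All these runs start from the same data, so following the digits gives the bijections. The emitted shapes also give the rewinding function.
\end{proof}

\begin{definition}
The \emph{record} $\rho_s$ consists of $g_s$ and $T_{s-1}$. If $g_s\ne0$, it also contains $e_{s-1}$ and the view of step $s$.
\end{definition}

A carry changes at most two records, and their new values can be found long after they were written.

\begin{lemma}\label{L:records}
Let $\beta=\beta(t)$ and $\lambda=\beta-1$, and replace $g_\lambda$ by $e'$. The records $\rho_s$ with $s\le t$ and $s\notin\{\lambda,\beta\}$ do not change. The new values of $\rho_\lambda$ and $\rho_\beta$ are determined by their old values, by $e'$, by $T_t$, and by the shapes at time $t$ of the two topmost cells of side $B$ outside the core.
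\end{lemma}

\begin{proof}
For $s<\lambda$, the record $\rho_s$ does not involve $g_\lambda$. For $s>\beta$, it is $(0,T_{s-1})$, which does not depend on $g_\lambda$.

The record $\rho_\beta$ contains $T_\lambda$ and $e_\lambda$, hence the true report of step $\lambda$. The record $\rho_\lambda$ contains $T_{\lambda-1}$. We also know $e_{\lambda-1}$: it is in $\rho_\lambda$ if $g_\lambda\ne0$, and it equals $e_\lambda$ otherwise.

We claim that the following shapes are determined: those of the head and of the two topmost cells of each side at time $\lambda-1$, and those of the letters that the lower of these cells receives in steps $\lambda$ and $\beta$. The shape of the head is in the report of step $\lambda$. For side $B$, apply the rewinding function of $T_t$. On side $A$, no cell is born at time $\lambda$. So the view of step $\beta$, which is in $\rho_\beta$, describes the two cells in question at time $\lambda$ and the letters received in step $\beta$. The report of step $\lambda$ and \eqref{E:rewind} take us back one more step. This proves the claim.

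None of these shapes depends on $g_\lambda$. Starting from them, run step $\lambda$ with input $e'$. This gives the views of steps $\lambda$ and $\beta$ for the new sequence. Lemma~\ref{L:update} then gives the new pair $(T_\lambda,e_\lambda)$. We now have every entry of both new records.
\end{proof}

\section{Simulation of the Baumslag--Solitar group}\label{S:group}

Let $(x,t)\in\Omega$. Run $\cM$ up to time $t$ with the inputs $g_s=x_s-x_{s-1}$. To each $s\le t$ we attach a \emph{site}. It contains $\side(s)$, the record $\rho_s$, and, if $s$ is busy, the present content of the cell born at time $s$.

The \emph{stack} of side $S$ lists the sites of the busy times of side $S$ in increasing order. The site of an idle time is placed just above the last site of its phrase. If this phrase is unfinished, the site is said to be \emph{waiting}. At most one site is waiting.

Let $\Phi(x,t)$ be the sequence that consists, from left to right, of
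\begin{enumerate}
\item the blank cells of side $L$, at the positions $i\le0$;
\item the stack of $L$, from bottom to top;
\item one symbol containing the head, $T_t$, $e_t$, and $x_t$;
\item the waiting site, if there is one;
\item the stack of $R$, from top to bottom.
\end{enumerate}
The alphabet is finite, by Lemma~\ref{L:finite} and Definition~\ref{D:table}. Consecutive cells of a chain are at distance at most two. Below, ``near the head'' means within a distance that does not depend on $(x,t)$.

\begin{lemma}\label{L:b}
The maps $b$ and $b^{-1}$ are local.
\end{lemma}

\begin{proof}
Away from the head, $b$ makes $2M$ beats, keeps the records, and moves the sites of side $R$ one position to the right. Both this operation and its inverse are given by local rules.

Near the head, $b$ proceeds as follows. After the beats, the digit $x_{t+1}$ is in the head, at a known place. This gives $g_{t+1}=x_{t+1}-x_t$, so the step of $\cM$ can be completed. The view of step $t+1$ can be read near the head. It gives $\rho_{t+1}$ and, by Lemma~\ref{L:update}, the pair $(T_{t+1},e_{t+1})$. The new site is put next to the head, and the waiting site is stacked if its phrase ends.

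For $b^{-1}$, the pair $(T_t,e_t)$ gives the report of step $t$. This locates the site of $t$, which is near the head. Together with $x_t$, it also recovers the previous head and the letters that it received, so the beats can be undone. The record $\rho_t$ gives $T_{t-1}$ and $x_{t-1}=x_t-g_t$. Finally, $e_{t-1}$ equals $e_t$ if $g_t=0$, and is in $\rho_t$ otherwise.
\end{proof}

\begin{lemma}\label{L:a}
The maps $a$ and $a^{-1}$ are local.
\end{lemma}

\begin{proof}
We show that $\Phi(a(x,t))$ differs from $\Phi(x,t)$ only near the head, and that the new symbols are determined by the old symbols near the head. The three cases below can be told apart by reading $x_t$ and $T_t$.

Suppose that $x_t\ne n-1$. Then $a$ changes only $x_t$. In $\Phi(x,t-1)$, this changes the value of one stored digit. That digit is near the head, and its place is determined by the nearby shapes, since it is in the head after the next $2M$ beats. So we apply the rule for $b^{-1}$, add $1$ to this digit, and apply the rule for $b$. By Lemma~\ref{L:b}, only symbols near the head change.

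Suppose that $x_t=n-1$ and that $\beta(t)$ does not exist. By Lemma~\ref{L:gray}, the only change is that the entry $x_t$ of the head symbol becomes $0$.

Suppose finally that $x_t=n-1$ and that $\beta=\beta(t)$ exists. By Lemma~\ref{L:gray}, we must replace $g_\lambda=e_t$ by $e'=e_t+1$, and $x_t$ by $0$. The digits of index $s>t$ keep their values, and $T_t$ is unchanged. By Lemma~\ref{L:carry}, no cell outside the core changes. The table $T_t$ gives the shape of the new core, and the bijection by which the digits are moved into it. Lemma~\ref{L:records} gives the two records that change.

The sites of $\lambda$ and $\beta$ are near the head, since each is waiting or among the three topmost sites of side $B$. The only other site that may have to move is that of an idle time beginning the phrase of $\lambda$, and it is also among these three. The two cases in the proof of Lemma~\ref{L:carry} give the new arrangement, and the report of step $\lambda$ tells which case applies. These sites and the head symbol are only permuted among themselves. So all other sites keep their positions.

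For $a^{-1}$, distinguish $x_t\ne0$ from $x_t=0$, and subtract $1$ instead of adding it.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{T:main}}]
The maps $a^{\pm1}$ and $b^{\pm1}$ are local by Lemmas~\ref{L:b} and~\ref{L:a}, and $x_t$ is written in the head symbol of $\Phi(x,t)$. So Lemma~\ref{L:criterion} applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{B} C.~H. Bennett, \emph{Logical reversibility of computation}, IBM J. Res. Develop. \textbf{17} (1973), 525--532.

\bibitem{BLR} M.~Boyle, D.~Lind, and D.~Rudolph, \emph{The automorphism group of a shift of finite type}, Trans. Amer. Math. Soc. \textbf{306} (1988), 71--114.

\bibitem{BDS} S.~Buyalo, A.~Dranishnikov, and V.~Schroeder, \emph{Embedding of hyperbolic groups into products of binary trees}, Invent. Math. \textbf{169} (2007), 153--192.

\bibitem{CS} A.~Callard and V.~Salo, \emph{Distortion element in the automorphism group of a full shift}, Ergodic Theory Dynam. Systems \textbf{44} (2024); arXiv:2208.00685.

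\bibitem{COT} J.~Cassaigne, N.~Ollinger, and R.~Torres-Avil\'es, \emph{A small minimal aperiodic reversible Turing machine}, J. Comput. System Sci. \textbf{84} (2017), 288--301.

\bibitem{CFKP} V.~Cyr, J.~Franks, B.~Kra, and S.~Petite, \emph{Distortion and the automorphism group of a shift}, J. Mod. Dyn. \textbf{13} (2018), 147--161; arXiv:1611.05913.

\bibitem{FMR} P.~C. Fischer, A.~R. Meyer, and A.~L. Rosenberg, \emph{Real-time simulation of multihead tape units}, J. ACM \textbf{19} (1972), 590--607.

\bibitem{G} P.~Gillibert, \emph{An automaton group with undecidable order and Engel problems}, J. Algebra \textbf{497} (2018), 363--392; arXiv:1710.09733.

\bibitem{GS} P.~Guillon and V.~Salo, \emph{Distortion in one-head machines and cellular automata}, in: Cellular Automata and Discrete Complex Systems (AUTOMATA 2017), Springer, 2017.

\bibitem{H} M.~Hochman, \emph{Non-expansive directions for $\Z^2$ actions}, Ergodic Theory Dynam. Systems \textbf{31} (2011), 91--112.

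\bibitem{HM} R.~Hood and R.~Melville, \emph{Real-time queue operations in pure LISP}, Inform. Process. Lett. \textbf{13} (1981), 50--54.

\bibitem{KR} K.~H. Kim and F.~W. Roush, \emph{On the automorphism groups of subshifts}, Pure Math. Appl. Ser.~B \textbf{1} (1990), 203--230.

\bibitem{MH} K.~Morita and M.~Harao, \emph{Computation universality of one-dimensional reversible (injective) cellular automata}, Trans. IEICE \textbf{E72} (1989), 758--762.

\bibitem{S} V.~Salo, \emph{Toeplitz subshift whose automorphism group is not finitely generated}, Colloq. Math. \textbf{146} (2017); arXiv:1411.3299.

\bibitem{SV} J.~Seiferas and P.~M.~B. Vit\'anyi, \emph{Counting is easy}, J. ACM \textbf{35} (1988), 985--1000.

\end{thebibliography}

\end{document}
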